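\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proc}[thm]{Procedure}
\newtheorem{examp}[thm]{Example}

\newcommand{\Terms}{\mathit{Terms}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\tup}[1]{\boldsymbol{#1}}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\tab}{\mathcal{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}

\title{Craig Interpolation with Quantified Lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interpolant lifting turns an interpolant of ground instances into a
first-order interpolant. In the calculus-independent form due to Wernhard, it
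requires a proof that has been expanded into ground instances, and it excludes
built-in equality. We prove a lifting theorem without these restrictions. From
any non-ground, dag-shaped refutation by resolution and paramodulation it
yields a Craig-Lyndon interpolant of linear size, written with non-recursive
definitions. We then determine the cost of interpolation for tableaux with
prenex cuts of any fixed quantifier complexity. With universal cuts, an
ordinary formula that interpolates over all structures with at least two
elements can be computed in polynomial time. With $\Pi_k$ cuts, $k\geq 2$, the
worst-case length of a shortest interpolant is a tower of $k-1$ exponentials
in $\Theta(n)$, where $n$ is the size of the tableau. For every $k\geq 1$,
lifting a ground interpolant can require a tower of $k$ exponentials.
\end{abstract}

\section{Introduction}

Whenever a first-order sentence entails another, some sentence in their common
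vocabulary lies between them. This is Craig's interpolation theorem
\cite{craig}. Lyndon \cite{lyndon} showed that the intermediate sentence can
also be made to respect the polarities of predicates. In verification and in
query reformulation such interpolants are extracted from the output of a
theorem prover; see \cite{w25} for a survey. The question of this paper is how
large the interpolant has to be, compared with the proof, if the proof derives
quantified lemmas and uses them in several instances.

\subsection{Interpolant Lifting and the Cost of Grounding}

The two-stage approach, which goes back to Huang \cite{huang}, first
interpolates between ground instances of the inputs. It then \emph{lifts} the
result: terms headed by a non-shared symbol become quantified variables, with
the quantifiers ordered by the subterm relation. Wernhard's interpolant
lifting theorem \cite[Sect.~7]{w21} justifies the second stage for every
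Craig-Lyndon interpolant of a Herbrand expansion, in logic without equality.
Combined with an induction on clausal tableaux, it gives interpolants of size
linear in a ground tableau.

Most provers do not produce Herbrand expansions. A resolution prover derives a
clause with variables once and then uses it under different substitutions. To
ground the proof, the derivation of that clause is copied for each of them,
which can take exponential space. Gleiss, Kov\'acs and Suda \cite{gks} obtain
linear size without grounding, but for \emph{local} proofs, in which no
inference mixes symbols private to the two inputs. Henkel, Hoenicke and
Schindler \cite{hhs} handle non-local dags with equality, but their proofs
instantiate only input clauses and then reason on the ground level. We know of
no earlier polynomial bound for refutations that are at once non-ground,
non-local and dag-shaped.

\subsection{Lifting Lemma by Lemma}

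As in \cite{hhs}, we give each term of a clause a variable of its own, and we
quantify that variable when the term disappears from the derivation. We do the
same with the \emph{variables} of the clause. A substitution into the clause
then acts on its partial interpolant by merely replacing variables with
variables, and the quantifiers already introduced stay where they are. So the
partial interpolant of a lemma can be defined once and called wherever the
lemma is used.

Universal lemmas therefore need not be eliminated before interpolation. For
lemmas with more quantifier blocks, cut elimination can stop one level early,
which saves one exponential. We show that no more can be saved.

\subsection{Contributions and Structure of the Paper}

Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. Our results are as
follows.
\begin{enumerate}[label=\arabic*.]
\item A lifting theorem for non-ground clauses and built-in equality
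  (Theorem~\ref{thm-lift}). It yields Wernhard's construction as a special
  case, and it also applies to ground interpolants modulo equality, on which
  that construction fails (Corollary~\ref{cor-ground}).
\item Craig-Lyndon interpolants with definitions, of linear size, from
  arbitrary refutations by resolution and paramodulation
  (Theorem~\ref{thm-res}). At quadratic size, the polarity of equality is
  controlled as well.
\item Upper bounds for tableaux of size $n$ with $\Pi_k$ cuts, in which
  quantifier-free reasoning is free of charge (Theorem~\ref{thm-upper}). The
  interpolants are ordinary formulas. Their length is $\exp_{k-1}(O(n))$ for
  $k\geq2$. For $k=1$ it is polynomial if one-element structures are
  disregarded, a proviso that cannot be dropped.
\item Lower bounds for every $k\geq1$ (Theorem~\ref{thm-lower}). Interpolants
  can need quantifier rank $\exp_{k-1}(\Omega(n))$, and every output of
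  Wernhard's theorem can need a prefix of length $\exp_k(\Omega(n))$.
\end{enumerate}
Section~\ref{sec-notation} fixes notation. The lifting theorem is proven in
Sect.~\ref{sec-lift} and applied to resolution in Sect.~\ref{sec-res}. The
bounds for tableaux are stated in Sect.~\ref{sec-cuts} and proven in
Sects.~\ref{sec-upper} and~\ref{sec-lower}. Section~\ref{sec-related}
discusses related work and limitations, and Sect.~\ref{sec-conclusion}
concludes.

\section{Notation and Basic Terminology}
\label{sec-notation}

\paragraph{Formulas, Clauses and Terms.}
We work in first-order logic with equality and the connectives
$\top,\bot,\lnot,\land,\lor$. Implication is an abbreviation, and double
negations are cancelled. Constants count as function symbols. Bold letters
denote tuples, and an equation between tuples is a conjunction. A
\emph{clause} is a finite set of literals, written as a disjunction or an
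implication; $\Box$ is the empty clause. A \emph{clause set} is finite and
stands for the conjunction of the universal closures of its members. All other
free variables in an entailment are interpreted by one assignment, common to
both sides. A \emph{term set} is a finite set of terms that is closed under
subterms. For quantifier-free $E$, the term set $\Terms(E)$ consists of all
terms in $E$, including variables.

\paragraph{Separators.}
Throughout, $F$ and $G$ are clause sets whose union is unsatisfiable. A
\emph{separator}, or reverse interpolant, is a sentence $H$ with $F\models H$
and $G\models\lnot H$ whose function symbols and predicates, apart from
equality, occur in both $F$ and $G$. It is a \emph{Craig-Lyndon} separator if
each predicate other than equality occurs in $H$ with a given polarity only if
it has that polarity somewhere in $F$ and the opposite one somewhere in $G$. A
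Craig-Lyndon separator is \emph{strict} if equality occurs in it positively
only if $F$ contains a positive equation, and negatively only if $G$ contains
a positive equation. This is the condition of Oberschelp and Fujiwara (see
\cite{motohashi}). A strict separator of equality-free inputs is
equality-free.

To interpolate between arbitrary sentences $F_0\models G_0$, one Skolemizes
and clausifies $F_0$ and $\lnot G_0$ with disjoint sets of fresh symbols
\cite[Sects.~8 and~10.3]{w21}. Every Craig-Lyndon separator of the resulting
clause sets is a Craig-Lyndon interpolant of $F_0$ and $G_0$.

\paragraph{Length, Size and Definitions.}
The \emph{length} of a formula is its number of symbol occurrences. The
\emph{size} of a list of formulas is measured with terms stored as a dag. Each
occurrence of a connective or quantifier counts~$1$, each occurrence of an
$r$-ary predicate counts $1+r$, and each \emph{distinct} subterm with $r$
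arguments counts $1+r$.

A \emph{sentence with definitions} is a sequence
$h_1(\tup x_1):=D_1,\ \ldots,\ h_m(\tup x_m):=D_m$ with fresh predicates $h_i$
and $\tup x_m$ empty. The free variables of $D_i$ are among $\tup x_i$, and
$h_j$ may occur in $D_i$ only positively and only if $j<i$. The sequence stands
for the sentence obtained by unfolding $h_m$, renaming bound variables where
needed. Its size is the sum of the sizes of the definitions. The quantifier
rank of the unfolded sentence is at most this size, because a chain of nested
calls enters each definition at most once.

\section{Partial Interpolants and the Lifting Theorem}
\label{sec-lift}

We call $F$ and $G$ the two \emph{sides}. Let $\Sigma_G$ be the set of function
symbols of $G$. Let $\Sigma_F$ consist of the function symbols of $F$ and all
function symbols that do not occur in $G$. Every function symbol is in one of
these sets, and those in both are exactly the shared ones.

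\begin{defn}[Mode, Ownership, Admissibility]
A \emph{mode} declares some sides to be \emph{equational}, among them every
side that contains a positive equation, and declares some of the equational
sides to be \emph{congruent}. A side \emph{owns} a literal whose predicate is
not equality if it contains a literal with the same predicate and sign.
Positive equations are owned by the equational sides, and negated equations by
both sides. A formula is \emph{admissible} if its function symbols are in
$\Sigma_F\cap\Sigma_G$ and, for each literal of its negation normal form, $F$
owns the literal and $G$ owns its complement.
\end{defn}

For every term $t$, including the case that $t$ is a variable, we reserve a
new variable $v_t$. For $\tup t=t_1\ldots t_r$ let
$v_{\tup t}=v_{t_1}\ldots v_{t_r}$. If $E$ is quantifier-free, then $E^\flat$
is $E$ with each atom $p(\tup t)$ replaced by $p(v_{\tup t})$. For a clause $C$
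and a side $X$, let $C^X$ be the disjunction of the $L^\flat$ such that
$L\in C$ and $X$ owns $L$.

\begin{defn}[Partial Interpolant]
\label{def-partial}
For a side $X$ and a term set $T$, let $\Delta_X(T)$ be the conjunction of
\[
\begin{array}{ll}
v_{f(\tup s)}=f(v_{\tup s})
 & \text{for all } f(\tup s)\in T \text{ with } f\in\Sigma_X,\text{ and}\\[2pt]
v_{\tup s}=v_{\tup u}\to v_{f(\tup s)}=v_{f(\tup u)}
 & \text{for all } f(\tup s),f(\tup u)\in T, \text{ provided that $X$ is congruent}.
\end{array}
\]
Let $C$ be a clause with $\Terms(C)\subseteq T$. A \emph{partial interpolant
for} $(C,T)$ is an admissible formula $H$, with free variables among the $v_t$
for $t\in T$, such that
\[
F\land\Delta_F(T)\models C^F\lor H
\qquad\text{and}\qquad
G\land\Delta_G(T)\models C^G\lor\lnot H .
\]
\end{defn}

The variables $v_t$ form a table of values for the terms. Each side trusts the
entries for its own function symbols. A congruent side also trusts that the
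remaining entries could come from functions. A partial interpolant for
$(\Box,\emptyset)$ is a Craig-Lyndon separator. It is strict if only sides
that contain a positive equation are equational.

\begin{lem}[Instantiation]
\label{lem-inst}
Let $H$ be a partial interpolant for $(C,T)$ and let $\sigma$ be a
substitution. Let $D\supseteq C\sigma$ be a clause and
$U\supseteq T\sigma\cup\Terms(D)$ a term set. Then $H\rho$, where
$\rho=\{v_t\mapsto v_{t\sigma}\mid t\in T\}$, is a partial interpolant for
$(D,U)$.
\end{lem}

\begin{proof}
Apply $\rho$ to the two entailments of Definition~\ref{def-partial}. Since
$f(\tup s)\sigma=f(\tup s\sigma)$, each conjunct of $\Delta_X(T)\rho$ is a
conjunct of $\Delta_X(U)$. Ownership depends only on predicate and sign. Hence
each disjunct of $C^X\rho$ is a disjunct of $D^X$, and $H\rho$ is admissible.
\end{proof}

\begin{thm}[Interpolant Lifting]
\label{thm-lift}
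Let $H$ be a partial interpolant for $(C,T)$. Let $t\in T\setminus\Terms(C)$
be a term that is not a proper subterm of any member of $T$. Put
$T'=T\setminus\{t\}$ and $v=v_t$. If $t=f(\tup s)$, put
\[
\Theta=\bigvee_{f(\tup u)\in T'}(v_{\tup s}=v_{\tup u}\land v=v_{f(\tup u)}).
\]
Then the formula given by the following table is a partial interpolant for
$(C,T')$.
\[
\begin{array}{l@{\qquad}l}
\toprule
t \text{ is a variable} & \exists v\,H\\
f\in\Sigma_F\cap\Sigma_G & H\{v\mapsto f(v_{\tup s})\}\\
f\notin\Sigma_F,\ F \text{ not congruent} & \forall v\,H\\
f\notin\Sigma_F,\ F \text{ congruent} & (\forall v\,H)\lor\exists v\,(\Theta\land H)\\
f\notin\Sigma_G,\ G \text{ not congruent} & \exists v\,H\\
f\notin\Sigma_G,\ G \text{ congruent} & (\exists v\,H)\land\forall v\,(\Theta\to H)\\
\bottomrule
\end{array}
\]
\end{thm}

\begin{proof}
The free variables are as required. The formula is admissible, because
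$\Theta$ is used positively only if $F$ is equational and negatively only if
$G$ is.

Fix a side $X$, a model of $X$, and an assignment that satisfies
$\Delta_X(T')\land\lnot C^X$. This formula does not contain $v$. We must show
that the formula in the table is true if $X=F$ and false if $X=G$. Call an
element \emph{legal} if assigning it to $v$ satisfies $\Delta_X(T)$. By
hypothesis, a legal element makes $H$ true if $X=F$ and false if $X=G$.

Since $t$ is not an argument of any member of $T$, the only conjuncts of
$\Delta_X(T)$ that can restrict $v$ are $v=f(v_{\tup s})$ and, up to symmetry,
$v_{\tup s}=v_{\tup u}\to v=v_{f(\tup u)}$ for $f(\tup u)\in T'$. If $t$ is a
variable, every element is thus legal. If $f\in\Sigma_X$, the value of
$f(v_{\tup s})$ is legal, because $v_{f(\tup u)}=f(v_{\tup u})$ holds for all
$f(\tup u)\in T'$. This settles the first two rows.

Let $f\notin\Sigma_F$, so that $f\in\Sigma_G$.
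\begin{itemize}
\item Case $X=G$. The value of $f(v_{\tup s})$ makes $H$ false, so
  $\forall v\,H$ is false. No other value of $v$ can satisfy $\Theta$, so
  $\exists v\,(\Theta\land H)$ is false too.
\item Case $X=F$. If $F$ is not congruent, or if $v_{\tup s}=v_{\tup u}$ fails
  for all $f(\tup u)\in T'$, then every element is legal and $\forall v\,H$ is
  true. Otherwise choose $f(\tup u)\in T'$ with $v_{\tup s}=v_{\tup u}$. By
  $\Delta_F(T')$, the value of $v_{f(\tup u)}$ does not depend on this choice.
  It is therefore legal, and it witnesses $\exists v\,(\Theta\land H)$.
\end{itemize}
The last two rows follow by exchanging $F$ with $G$ and $H$ with $\lnot H$.
\end{proof}

By repeated use of the theorem, always removing a term before its subterms, we
can pass from $T$ to any term set $U$ with $\Terms(C)\subseteq U\subseteq T$.
We call this \emph{lifting to} $U$.

To recover the construction of \cite{w21}, let $F,G$ be equality-free and let
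no side be equational. Let $H$ be a ground Craig-Lyndon separator of two sets
of ground instances of $F$ and $G$, and let $T$ consist of the terms of $H$
and of these instances. Then $X\land\Delta_X(T)$ entails $C^\flat$ for each
instance $C$ from side $X$, and $\flat$ only renames atoms. So $H^\flat$ is a
partial interpolant for $(\Box,T)$. Lifting it to $\emptyset$ gives Wernhard's
formula, up to vacuous quantifiers. The rows for congruent sides extend this
to built-in equality.

\begin{coro}[Lifting of Ground Interpolants with Equality]
\label{cor-ground}
Let $H$ be a ground formula with $F\models H$ and $G\models\lnot H$. Assume
that its predicates meet the Craig-Lyndon condition; its function symbols may
be arbitrary. If both sides are declared congruent, then lifting $H^\flat$
from $\Terms(H)$ to $\emptyset$ yields a Craig-Lyndon separator.
\end{coro}

\begin{proof}
Let $T=\Terms(H)$. Take a model of a side $X$ and an assignment that satisfies
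$\Delta_X(T)$. Since $X$ is congruent, the symbols outside $\Sigma_X$ can be
reinterpreted so that each $t\in T$ has the value of $v_t$. This affects
neither $X$ nor $H^\flat$, and afterwards $H$ and $H^\flat$ have the same truth
value. Hence $H^\flat$ is a partial interpolant for $(\Box,T)$.
\end{proof}

\begin{examp}[Lifting with Equality]
The following inputs are taken from \cite[Sect.~10.1]{w21}, where they are
adapted from \cite{kv}: $F=\{\f a=\f b\}$, $G=\{\f g(\f a)\neq\f g(\f b)\}$ and
$H=(\f g(\f a)=\f g(\f b))$. Ordinary lifting gives
$\forall x\forall y\,x=y$, which does not follow from $F$. The result of
Corollary~\ref{cor-ground} simplifies to the separator
$\f a=\f b\lor\forall x\forall y\,x=y$.
\end{examp}

\section{Interpolation with Resolution and Paramodulation}
\label{sec-res}

\begin{defn}[Refutation]
A \emph{refutation} is a sequence of clauses that ends with $\Box$. Each
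clause is a member of $F\cup G$, or an instance of an earlier clause, or
follows from \emph{instances} of earlier clauses by exchanging the arguments of
an equation or by one of the rules
\[
\frac{C\lor A\quad D\lor\lnot A}{C\lor D}\qquad
\frac{C\lor s=t\quad D\lor L[s]}{C\lor D\lor L[t]}\qquad
\frac{C\lor t\neq t}{C}\qquad
\frac{C\lor s=t\lor s=t'}{C\lor t\neq t'\lor s=t'}\,.
\]
These are resolution, paramodulation, equality resolution and equality
factoring. The literal $L[t]$ arises from $L[s]$ by replacing one occurrence of
$s$. The size of a step is the size of the list made up of the earlier clauses
it uses, their instances, and its conclusion. The size of a refutation is the
sum of the sizes of its steps.
\end{defn}

Factoring is a case of instantiation, since clauses are sets. Superposition is
a case of paramodulation. A clause may be used any number of times, and there
is no condition on locality or term orderings.

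\begin{lem}[Partial Interpolants for Single Steps]
\label{lem-steps}
Let $T$ be a term set that contains all terms of the clauses mentioned below.
Partial interpolants are meant with respect to $T$.
\begin{enumerate}
\item\label{st-input} $\bot$ is a partial interpolant for each clause of $F$,
  and $\top$ for each clause of $G$.
\item\label{st-res} Let $H_1$ and $H_2$ be partial interpolants for $C\lor A$
  and $D\lor\lnot A$. Put
  \[
  K_F=(A^F\lor H_1)\land((\lnot A)^F\lor H_2),\qquad
  K_G=(\lnot(A^G)\land H_1)\lor(\lnot((\lnot A)^G)\land H_2).
  \]
  The first applicable one of the following is a partial interpolant for
  $C\lor D$: $H_1$ if no side owns $A$; $H_2$ if no side owns $\lnot A$; $K_G$
  if $F$ owns both literals; $K_F$ otherwise.
\item\label{st-free} A partial interpolant remains one if, in its clause, a
  literal $t\neq t$ is deleted, or the arguments of an equation are exchanged,
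  or a literal $L$ is replaced by $s\neq t\lor L'$, where $L'$ is $L$ with one
  argument $s$ changed to $t$.
\item\label{st-cong} Assume that both sides are equational or that some side
  is congruent. Then $\bot$ or $\top$ is a partial interpolant for
  $s\neq t\lor f(\tup u,s,\tup w)=f(\tup u,t,\tup w)$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{st-input} If $C\in X$, then $X$ owns all literals of $C$. Under
$\Delta_X(T)$, the clause $C^\flat$ is equivalent to the instance of $C$ in
which each variable $x$ is replaced by $v_x$.

\ref{st-res} By hypothesis, $F\land\Delta_F(T)\models(C\lor D)^F\lor K_F$ and
$G\land\Delta_G(T)\models(C\lor D)^G\lor\lnot K_G$. Note that $A^X$ is
$A^\flat$ or $\bot$, and $(\lnot A)^X$ is $\lnot A^\flat$ or $\bot$. If
$A^\flat$ is false, then $K_F$ implies $H_1$, which implies $K_G$. If $A^\flat$
is true, the same holds with $H_2$. So $K_F\models K_G$, and both formulas
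satisfy both entailments of Definition~\ref{def-partial}. If $F$ owns $A$ and
$\lnot A$, then $K_G$ is admissible. In the last case, if $F$ owns one of the
two literals, then the other is owned by $G$, so $K_F$ is admissible. The
first two cases are immediate.

\ref{st-free} For either side $X$, the old $C^X$ entails the new one. For the
third operation this holds because $X$ owns $s\neq t$, and owns $L'$ if it owns
$L$.

\ref{st-cong} Choose an equational side $X$ that is congruent or has
$f\in\Sigma_X$. It owns both literals of the clause $C$, and
$\Delta_X(T)\models C^X$. Take $\bot$ if $X=F$ and $\top$ if $X=G$.
\end{proof}

\begin{proc}[Interpolation without Grounding]
\label{proc-res}\mbox{}

\smallskip\noindent\textsc{Input:} A refutation $C_1,\ldots,C_m$ of $F\cup G$
and a mode. If paramodulation is used, the mode must meet the assumption of
Lemma~\ref{lem-steps}\ref{st-cong}.

\smallskip\noindent\textsc{Method:} For $i=1,\ldots,m$, define a predicate
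$h_i$ with one parameter $v_t$ for each $t\in\Terms(C_i)$ as follows. Let $T$
consist of the terms of $C_i$ and of the instantiated premises of step~$i$.
\begin{enumerate}[label=\arabic*.]
\item \emph{Instantiation.} For a premise $C_j\sigma$, form the atom with
  predicate $h_j$ that has $v_{t\sigma}$ in the place of each parameter $v_t$.
\item \emph{Inference.} Obtain a partial interpolant for $(C_i,T)$ by
  Lemma~\ref{lem-steps}. Use \ref{st-input} for input clauses, \ref{st-res}
  for resolution, and \ref{st-free} for the equality rules with one premise.

  For paramodulation, let $s=s_0,s_1,\ldots,s_l$ be the terms on the path from
  the replaced occurrence up to an argument $s_l$ of $L[s]$. Let
  $t=t_0,\ldots,t_l$ be the corresponding terms of $L[t]$. Resolve
  $C\lor s=t$ in turn with the clauses $s_j\neq t_j\lor s_{j+1}=t_{j+1}$ of
  \ref{st-cong}, which leads to $C\lor s_l=t_l$. Pass by \ref{st-free} from
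  $D\lor L[s]$ to $D\lor s_l\neq t_l\lor L[t]$, and resolve upon $s_l=t_l$.
\item \emph{Lifting.} Lift to $\Terms(C_i)$. Before using a row of
  Theorem~\ref{thm-lift} that contains $H$ twice, name $H$ by an auxiliary
  definition. The final formula is the body of $h_i$.
\end{enumerate}

\noindent\textsc{Output:} The sequence of these definitions.
\end{proc}

\begin{thm}[Interpolants of Linear Size]
\label{thm-res}
From $F$, $G$ and a refutation of size $n$, one can compute in polynomial time
\begin{enumerate}
\item a Craig-Lyndon separator with definitions, of size $O(n)$;
\item a strict separator with definitions, of size $O(n^2)$. Its size is
  $O(n)$ unless exactly one of $F,G$ contains a positive equation.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem-inst} and~\ref{lem-steps}, Theorem~\ref{thm-lift} and
induction on $i$, the predicate $h_i$ unfolds to a partial interpolant for
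$(C_i,\Terms(C_i))$. For $i=m$ this is a Craig-Lyndon separator.

Consider a step of size $w$. The at most two calls have size $O(w)$. Each use
of Lemma~\ref{lem-steps}\ref{st-res} contains $H_1$ and $H_2$ at most once and
adds at most two flat atoms. In a paramodulation step there are $O(w)$ such
uses, all upon equations. If no side is congruent, removing a term with $r$
arguments adds $O(1+r)$ to the size. The step then contributes $O(w)$ in
total. With a congruent side, each removed term adds $O(w)$, and the step
contributes $O(w^2)$.

For (i), declare both sides equational and none congruent. For (ii), declare
equational exactly the sides with a positive equation. If there is just one
such side, declare it congruent; otherwise let no side be congruent. If there
is no such side, the refutation contains no positive equation and hence no
paramodulation.
\end{proof}

\begin{examp}[A Lemma Used in Two Instances]
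Let $F$ consist of $\f R_m(\f a,\f b)$, $\f R_0(x,z)\to\f E(x,z)$ and, for
$i<m$,
\[
\f R_{i+1}(x,z)\to\f R_i(x,\f f_i(x,z)),\qquad
\f R_{i+1}(x,z)\to\f R_i(\f f_i(x,z),z).
\]
Let $G$ say that $\f Q$ is transitive, includes $\f E$, and fails for
$(\f a,\f b)$. A refutation of size $O(m)$ derives the non-local lemmas
$\f R_i(x,z)\to\f Q(x,z)$, each from two instances of the previous one. After
simplification, their partial interpolants are $H_0(x,z):=\f E(x,z)$ and
$H_{i+1}(x,z):=\exists y\,(H_i(x,y)\land H_i(y,z))$. The separator
$H_m(\f a,\f b)$ asserts a walk of length $2^m$.
\end{examp}

\section{Tableaux with Quantified Cuts and Statement of the Size Bounds}
\label{sec-cuts}

We now admit arbitrary prenex lemmas. As in Herbrand's theorem, we leave open
how quantifier-free reasoning is carried out.

A \emph{$\Pi_j$ formula} has the form
$\varphi=\forall\tup x_1\exists\tup x_2\forall\tup x_3\ldots\psi$, with $j$
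alternating blocks and a quantifier-free matrix $\psi$ in which all quantified
variables occur. Blocks may be empty, and $j$ is regarded as part of the
formula. Free and bound variables are drawn from disjoint supplies. For
$j\geq1$ put
\[
\overline\varphi(\tup t)=
 \forall\tup x_2\exists\tup x_3\ldots\lnot\psi\{\tup x_1\mapsto\tup t\},
\qquad
\varphi(\tup t,\tup d)=
 \forall\tup x_3\exists\tup x_4\ldots
 \psi\{\tup x_1\mapsto\tup t,\ \tup x_2\mapsto\tup d\}.
\]
The first is a $\Pi_{j-1}$ formula which says that $\tup t$ is a
counterexample to $\varphi$. The second is a $\Pi_{j-2}$ formula, or, for
$j=1$, a $\Pi_0$ formula with $\tup d$ empty.

\begin{defn}[Tableau of Rank $k$]
A \emph{tableau of rank $k$} for $F\cup G$ is a finite tree labeled with
formulas. The root is labeled with $\top$. The children of each inner node $N$
are given by one of the following rules.
\begin{itemize}
\item \emph{Input.} One child, labeled with an instance of a clause in
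  $F\cup G$, as a $\Pi_0$ formula.
\item \emph{Instantiation.} One child, labeled with $\varphi(\tup t,\tup d)$.
  Here $\varphi$ is a $\Pi_j$ formula, $j\geq1$, that labels a designated node
  on the branch to $N$, called the \emph{source} of the child.
\item \emph{Cut.} A left child labeled with a $\Pi_j$ formula $\varphi$, where
  $1\leq j\leq k$, and a right child labeled with $\overline\varphi(\tup c)$.
\end{itemize}
The \emph{eigenvariables} $\tup d$ and $\tup c$ are distinct variables that do
not occur on the branch to $N$, in $\varphi$, or in $\tup t$. The tableau is
\emph{closed} if, for every leaf, the conjunction of the $\Pi_0$ labels on its
branch is unsatisfiable. Its \emph{size} is the sum of the sizes of its labels.
\end{defn}

A closed tableau without cuts is just an unsatisfiable Herbrand expansion. A
refutation becomes a closed tableau of rank~$1$ by cutting upon the universal
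closure of each of its clauses in turn. Cut formulas may, however, have free
variables and an arbitrary matrix.

The rules are evidently sound. They are complete in the following sense
(cf.~\cite{smullyan}): if the labels of a branch are unsatisfiable together
with $F\cup G$, then the branch can be closed without cuts. Indeed, extend it
by applying the other two rules fairly. If it never closes, then by
compactness its $\Pi_0$ labels have a model. The substructure formed by the
values of all terms satisfies $F\cup G$ and, by induction on the number of
blocks, all labels.

In the following two theorems $k$ is fixed, and the implied constants may
depend on it.

\begin{thm}[Upper Bounds]
\label{thm-upper}
Let a closed tableau of rank $k$ and size $n$ for $F\cup G$ be given.
\begin{enumerate}
\item If $k=1$, one can compute in polynomial time a sentence without
  definitions that meets the syntactic conditions on a Craig-Lyndon separator,
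  is true in all models of $F$ with at least two elements, and is false in all
  models of $G$.
\item If $k\geq2$, there is a Craig-Lyndon separator without definitions, of
  length $\exp_{k-1}(O(n))$.
\item If $k\geq2$ and the inputs and the tableau are equality-free, there is
  an equality-free Craig-Lyndon separator with definitions, of size
  $\exp_{k-1}(O(n))$.
\end{enumerate}
\end{thm}

\begin{thm}[Lower Bounds]
\label{thm-lower}
Let $k\geq1$. For each $m\geq2$ there are two pairs $F,G$ of equality-free
clause sets with the following properties. Each pair has an equality-free
closed tableau of rank $k$ and size $O(m)$ and, if $k=1$, a refutation of size
$O(m)$.
\begin{enumerate}
\item Every separator of the first pair has quantifier rank at least
  $2\exp_{k-1}(m)-2$.
\item Every equality-free Craig-Lyndon separator of the second pair, written
  without definitions, contains at least $\exp_k(m)-1$ quantifiers.
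\end{enumerate}
\end{thm}

Part~(i) of Theorem~\ref{thm-lower} applies also to separators that use
equality and definitions and that ignore polarity. Hence the linear bound of
Theorem~\ref{thm-res} is optimal, and for $k\geq2$ the worst-case length of a
shortest separator is $\exp_{k-1}(\Theta(n))$.

Part~(ii) shows that our upper bounds cannot do without both equality and
definitions. It also applies to every output of the lifting theorem of
\cite{w21}, whichever ground interpolant is chosen, since that output is an
equality-free Craig-Lyndon interpolant. The output is in prenex form, so its
quantifier rank is at least $\exp_k(m)-1$, and definitions cannot abbreviate
it.

\section{Proof of the Upper Bounds}
\label{sec-upper}

We first reduce the rank to~$1$, then interpolate with the universal cuts in
place, and finally remove the definitions. The \emph{branch size} of a tableau
is the largest size of the list of labels on one of its branches. A tableau
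with branch size $\delta$ has at most $2^\delta$ nodes and size at most
$\delta2^\delta\leq4^\delta$.

\subsection{Reducing the Rank}

The following is the familiar elimination of one quantifier block from all
cuts (cf.~\cite{zhang,gerhardy}). We give the proof because we need a bound
that includes the terms.

\begin{lem}[Rank Reduction]
\label{lem-rank}
If there is a closed tableau of rank $k\geq2$ and size $n$, then there is one
of rank $k-1$ and branch size at most $n$. It is equality-free if the given
tableau is.
\end{lem}

\begin{proof}
Let $\tab_N$ be the subtree at node $N$. From the leaves upwards we construct
trees $\tab'_N$ with the following properties: $\tab'_N$ has root $N$, it is a
closed continuation of the branch to $N$, it contains no cut upon a $\Pi_k$
formula, and its branch size is at most the size of $\tab_N$.

Unless the children of $N$ form a $\Pi_k$ cut, we just attach their trees to
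$N$. So let $L$ and $R$ be the children, labeled with a $\Pi_k$ formula
$\varphi$ and with $\overline\varphi(\tup c)$. Each node $M$ of $\tab'_L$ with
source $L$ has a label $\varphi(\tup t,\tup d)$. Give it, as a new left
sibling, the root of a copy of $\tab'_R$ in which the eigenvariables introduced
below $R$ are renamed apart and $\tup c$ is replaced by $\tup t$. Then delete
$L$ and attach its children to~$N$.

The new sibling has the $\Pi_{k-1}$ label $\chi=\overline\varphi(\tup t)$. We
have $\overline\chi(\tup d)=\varphi(\tup t,\tup d)$, and $\tup d$ does not
occur in $\chi$. So the sibling and $M$ form a correct cut. The copy is a
closed continuation, because $\tup c$ does not occur on the branch to $N$ and
substitution preserves the rules and unsatisfiability. The node $L$ is no
longer a source, and its label played no role in closing branches.

A branch that enters the copy beside $M$ consists of $N$, part of a branch
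$B_1$ of $\tab'_L$ through $M$, and $B_2\{\tup c\mapsto\tup t\}$ for a branch
$B_2$ of $\tab'_R$. Each term of this last part is the image of a term of
$B_2$ or a subterm of $\tup t$, and $\tup t$ occurs in $B_1$. The size of the
branch is therefore at most the sum of the sizes of $N$, $B_1$ and $B_2$. By
induction this is at most the size of $\tab_N$. Every other branch consists of
$N$ and part of a branch of $\tab'_L$, and obeys the same bound.
\end{proof}

\subsection{Interpolation with Universal Cuts}

\begin{lem}[Tableaux of Rank 1]
\label{lem-rankone}
Let a closed tableau of rank $1$ with branch size $\delta$ be given.
\begin{enumerate}
\item If the inputs and the tableau are equality-free, there is an
  equality-free Craig-Lyndon separator with definitions, of size
  $2^{O(\delta)}$.
\item In general, one can compute in polynomial time a sentence with
  definitions that is equivalent to a separator on all structures with at
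  least two elements. Apart from the defined predicates, its bodies meet the
  syntactic conditions on a Craig-Lyndon separator.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let no side be equational and put $\Eq(T)=\emptyset$. For (ii), let
both sides be equational, let $F$ be congruent, and put
$\Eq(T)=\{s=t\mid s,t\in T\}$.

For a node $N$, let $T_N$ be the set of terms in the $\Pi_0$ labels on the
branch to $N$, including $N$. Let $\calA_N$ consist of the atoms of these
labels and of $\Eq(T_N)$. A truth valuation $e$ of a set of atoms is
\emph{consistent} if some structure and assignment induce it. Let $\kappa_e$ be
the clause of all literals over these atoms that are false under $e$. A
\emph{state} of $N$ is a consistent valuation of $\calA_N$ that satisfies the
$\Pi_0$ labels on the branch to $N$.

For each node $N$ and each state $e$ of $N$ we construct a partial interpolant
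$H_{N,e}$ for $(\kappa_e,T_N)$. The root has a single state, with clause $\Box$
and empty term set, so this gives a separator. We treat the nodes in the
reverse of their left-to-right preorder. Thus $N$ is treated after its
children, and after the right sibling of every node on the branch to $N$.

A leaf has no states, since the tableau is closed. If there is a cut at $N$,
then the left child $L$ has the same terms and states as $N$, and we put
$H_{N,e}=H_{L,e}$. It remains to consider a node $N$ with a single child $M$.
The label of $M$ is then a $\Pi_0$ formula. Call a valuation \emph{relevant} if
it extends a state of $N$.

\medskip\noindent\emph{Step 1: Valuations of $\calA_M$.}
For each relevant consistent valuation $e$ of $\calA_M$ we find a partial
interpolant for $(\kappa_e,T_M)$.
\begin{itemize}
\item If $e$ satisfies the label of $M$, take $H_{M,e}$.
\item If $e$ falsifies it and $M$ comes from the input rule, then the label is
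  a subclause of $\kappa_e$. Take $\bot$ or $\top$, by
  Lemmas~\ref{lem-steps}\ref{st-input} and~\ref{lem-inst}.
\item Otherwise $e$ falsifies the label $\psi\{\tup x\mapsto\tup t\}$ of $M$,
  whose source $L$ is the left child of a cut upon $\forall\tup x\,\psi$. The
  sibling $R$ of $L$ is labeled with $\lnot\psi\{\tup x\mapsto\tup c\}$. The
  substitution $\sigma=\{\tup c\mapsto\tup t\}$ fixes the labels above $R$,
  which also lie on the branch to $N$, and it maps the label of $R$ to the
  negation of the label of $M$. Hence $T_R\sigma\subseteq T_M$ and
  $\calA_R\sigma\subseteq\calA_M$, and $e'(A)=e(A\sigma)$ defines a valuation
  of $\calA_R$ that satisfies the $\Pi_0$ labels on the branch to $R$. It is
  consistent: take a structure and assignment for $e$, and give $\tup c$ the
  values of $\tup t$. So $e'$ is a state of $R$, and
  $\kappa_{e'}\sigma\subseteq\kappa_e$. Apply Lemma~\ref{lem-inst} to
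  $H_{R,e'}$.
\end{itemize}

\noindent\emph{Step 2: Removing atoms other than equations.}
Let $\calB_0=\calA_N\cup\Eq(T_M)$. We remove the atoms of
$\calA_M\setminus\calB_0$ one at a time, and maintain a partial interpolant for
$(\kappa_e,T_M)$ for each relevant consistent valuation $e$ of the remaining
atoms. Let $p(\tup s)$ be the atom to be removed, $\calB$ the set that remains,
and $e$ a relevant consistent valuation of $\calB$.

Suppose that $\calB$ contains an atom $p(\tup u)$ such that all equations
$s_i=u_i$ are in $\calB$ and true under $e$. The extension of $e$ that gives
$p(\tup s)$ the value of $p(\tup u)$ is consistent. By
Lemma~\ref{lem-steps}\ref{st-free}, applied to each argument, its partial
interpolant is also one for $\kappa_e$. If there is no such atom, both
extensions of $e$ are consistent. In setting~(ii) this is because $p$ can be
changed at the value of $\tup s$ without affecting $\calB$, and in setting~(i)
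every valuation is consistent. The clauses of the two extensions are
$\kappa_e\lor p(\tup s)$ and $\kappa_e\lor\lnot p(\tup s)$, and we apply
Lemma~\ref{lem-steps}\ref{st-res}.

\medskip\noindent\emph{Step 3: Removing equations.}
This step occurs only in setting~(ii). Let $e$ be a relevant valuation of
$\calB_0$, and write $s\sim t$ if $e$ makes $s=t$ true. Suppose that $\sim$ is
an equivalence relation on $T_M$ and that $\tup s\sim\tup u$ implies
$f(\tup s)\sim f(\tup u)$ for all $f(\tup s),f(\tup u)\in T_M$. The remaining
atoms of $\calB_0$ lie in $\calA_N$, where $e$ is a state, so their values
respect $\sim$. Hence $e$ is induced by a structure built on the classes of
$\sim$, and Step~2 has supplied a partial interpolant. If $\sim$ lacks these
properties, then $\Delta_F(T_M)\models\kappa_e^F$, because $F$ is congruent and
owns all equality literals. In that case $\bot$ is a partial interpolant.

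Now every relevant valuation of $\calB_0$ has a partial interpolant. We remove
the equations of $\calB_0\setminus\calA_N$ one at a time by
Lemma~\ref{lem-steps}\ref{st-res}.

\medskip\noindent\emph{Step 4: Lifting.}
For each state $e$ of $N$ we have a partial interpolant for $(\kappa_e,T_M)$.
Lifting it to $T_N$ gives $H_{N,e}$.

\medskip\noindent\emph{Size.}
Name each intermediate formula by a definition. For a given node, Step~1 and
the removal of each single atom or term produce one \emph{family} of
definitions, indexed by the valuations of a set of atoms. In setting~(i) there
are at most $2^\delta$ nodes, $O(\delta)$ families for each node, and at most
$2^\delta$ members in each family. Each member has size polynomial in $\delta$.
This proves~(i).

For (ii), the number of families and the number of bits in an index $e$ are
polynomial in the size of the tableau. Moreover, each family is given by a
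distinction of polynomially many cases. The conditions are that $e$ satisfies a
given label (Step~1), that a given atom is the first suitable $p(\tup u)$
(Step~2), or that $\sim$ has the properties listed in Step~3. All these are
propositional formulas of polynomial length in the bits of $e$. Within one
case, the body depends on $e$ only through the indices of the definitions it
calls, and each bit of such an index is a constant or a fixed bit of $e$. We
apply the same case distinctions to the indices that were not considered above,
and use $\bot$ at leaves. These further members are never reached from the
root.

Replace each family by a single definition with additional parameters
$z_0,z_1$ and one parameter $y_A$ for each bit $e(A)$. Read that bit as
$y_A=z_1$, and pass constant bits as $z_0$ or $z_1$. The new body is the
disjunction, over the mutually exclusive cases, of the condition conjoined with
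the body for that case. By induction, if $z_0\neq z_1$ and the $y_A$ encode
$e$, the new predicate is equivalent to the member with index $e$. Finish with
$\exists z_0\exists z_1\,(z_0\neq z_1\land h(z_0,z_1))$, where $h$ belongs to
the root. Only equations have been added to the bodies, so the syntactic
conditions are preserved.
\end{proof}

\subsection{Removing the Definitions}

We use the abbreviation technique described in \cite{fr,avigad}, in a version
that preserves polarity.

\begin{lem}[Elimination of Definitions]
\label{lem-defs}
From a sentence with definitions one can compute in polynomial time a sentence
without definitions that is equivalent to it on structures with at least two
elements, and false on the others. Apart from equality, it contains only
function symbols and predicates of the bodies, and predicates only with
polarities that they have there.
\end{lem}

\begin{proof}
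First unnest the terms of each atom, with one existentially quantified variable
and one equation for each distinct subterm. The bodies then have polynomial
length. Add dummy parameters so that $h_1,\ldots,h_m$ have the same arity. Take
new variables $z_0,z_1$, assumed to have different values, and code each
$j\leq m$ in binary by a tuple $\tup\jmath$ over $z_0,z_1$. Put
$R_0(\tup w,\tup x):=\bot$ and
\[
R_j(\tup w,\tup x):=(\tup w=\tup\jmath\land D'_j)\lor
  (\lnot(\tup w=\tup\jmath)\land R_{j-1}(\tup w,\tup x)),
\]
where $D'_j$ is the body of $h_j(\tup x)$ with each call $h_i(\tup y)$ replaced
by $R_{j-1}(\tup\imath,\tup y)$. By induction, $R_j(\tup\imath,\tup x)$ is
equivalent to $h_i(\tup x)$ for $i\leq j$.

Bring the body of $R_j$ into prenex form. Let
$R_{j-1}(\tup y_1),\ldots,R_{j-1}(\tup y_q)$ be the calls in its matrix $\psi$,
and let $\psi'$ be $\psi$ with the $l$-th call replaced by $u_l=z_1$. Then
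$\psi$ is equivalent to
\[
\exists u_1\ldots\exists u_q\,\Bigl(\psi'\land\forall\tup y\,
 \Bigl(\bigvee_{l=1}^q(u_l=z_1\land\tup y=\tup y_l)\to R_{j-1}(\tup y)\Bigr)\Bigr).
\]
For one direction, choose $z_1$ for $u_l$ if the $l$-th call is true and $z_0$
otherwise. The other direction holds because the calls occur positively in
$\psi$. Each body now has a single, positive call whose arguments are
variables, so unfolding merely adds up the lengths. The result is the unfolding
of $\exists z_0\exists z_1\,(z_0\neq z_1\land R_m(\tup m,z_0,\ldots,z_0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Part~(i) follows from Lemmas~\ref{lem-rankone}(ii) and~\ref{lem-defs}. Let
$k\geq2$. Applying Lemma~\ref{lem-rank} $k-1$ times gives a closed tableau of
rank~$1$ with branch size $\exp_{k-2}(O(n))$ and size $\exp_{k-1}(O(n))$. Now
Lemma~\ref{lem-rankone}(i) yields part~(iii).

For part~(ii), apply part~(i) to this tableau. We obtain a sentence $H$ of
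length $\exp_{k-1}(O(n))$ that is a Craig-Lyndon separator except that it is
false on one-element models of $F$. Take the input instances in the original
tableau, replace each equation by $\top$, and replace each other atom by its
predicate. By soundness, the two resulting propositional clause sets are
jointly unsatisfiable. They have at most $n$ variables, and hence a
propositional Craig-Lyndon separator in disjunctive normal form of length
$2^{O(n)}$. Replace each variable $p$ in it by $\forall x\,p(x,\ldots,x)$ to
get $H_1$. Then $H\lor(H_1\land\forall x\forall y\,x=y)$ is as required.
\end{proof}

\section{Proof of the Lower Bounds}
\label{sec-lower}

\subsection{Long Inductions with Short Proofs}

Both pairs of inputs rest on the classical technique for proving an induction
up to a tower of exponentials with few cuts \cite{orevkov,pudlak98}. Take
constants $\f0,\f t_1,\ldots,\f t_k$ and $\f n_1,\ldots,\f n_{m-1}$, and let
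$\f n_0$ and $\f n_m$ be other names for $\f0$ and $\f t_1$. The clause set $Z$
consists of
\begin{gather}
\f P(y,\f0,y')\land\f P(x,y',z)\to\f P(x,y,\f{mid}(x,y)),\label{z1}\\
\f P(y,\f0,y')\land\f P(x,y',z)\to\f P(\f{mid}(x,y),y,z),\label{z2}\\
\f P(\f n_i,\f0,\f n_{i+1})\quad(0\leq i<m),\qquad
\f P(\f0,\f t_j,\f t_{j+1})\quad(1\leq j<k).\notag
\end{gather}
In its \emph{standard model} on $\mathbb N$, $\f P(x,y,z)$ means $z=x+2^y$,
$\f{mid}(x,y)$ is $x+2^y$, $\f n_i$ is $i$, and $\f t_j$ is $\exp_{j-1}(m)$. We
write $\ell=\exp_{k-1}(m)$ for the value of $\f t_k$. Call a formula $I(y)$
\emph{inductive} if $\f P(y,\f0,y')\land I(y)\to I(y')$ holds for all $y,y'$.

\begin{lem}[Short Tableaux]
\label{lem-counter}
Let the clause set $S$ and the $\Pi_1$ formula $I_1(y)$ be equality-free and
independent of $m$. Assume that $S$, \eqref{z1} and \eqref{z2} together entail
$I_1(\f0)$, $\lnot I_1(\f t_k)$, and that $I_1$ is inductive. Then $S\cup Z$
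has an equality-free closed tableau of rank $k$ and size $O(m)$.
\end{lem}

\begin{proof}
Let $I_{j+1}(y)$ be a $\Pi_{j+1}$ prenex form of
$\forall x\forall z\,(\f P(x,y,z)\land I_j(x)\to I_j(z))$. By \eqref{z1} and
\eqref{z2}, $I_{j+1}$ is inductive. Moreover, $I_{j+1}(\f0)$ says that $I_j$ is
inductive. So $S$, \eqref{z1} and \eqref{z2} entail that every $I_j$ is
inductive and holds at $\f0$.

Cut upon $I_k(\f n_0),\ldots,I_k(\f n_m)$ in turn, always continuing below the
left child. By completeness, the first right branch is closed by a fixed
sequence of steps. In the right branch for $I_k(\f n_{i+1})$ we add the input
$\f P(\f n_i,\f0,\f n_{i+1})$. That branch is then closed by a fixed sequence
of steps for the inductiveness of $I_k$, with $\f n_i,\f n_{i+1}$ substituted
for $y,y'$.

The leftmost branch contains $I_k(\f t_1)$. From $I_{k-j+1}(\f t_j)$,
$I_{k-j}(\f0)$ and $\f P(\f0,\f t_j,\f t_{j+1})$ follows
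$I_{k-j}(\f t_{j+1})$. This leads to $I_1(\f t_k)$, a contradiction. The
argument does not depend on $m$, so this branch too is closed by a fixed
sequence of steps.
\end{proof}

\subsection{Quantifier Rank}

\begin{proof}[Proof of Theorem~\ref{thm-lower} for the first pair]
Two players alternately move along the edges $\f E$ of a graph, starting at
$\f a$. A player who cannot move loses. The set $F$ says that the first player
wins within $\ell$ rounds. It consists of $Z$ and
\begin{gather*}
\f A(\f a,\f t_k),\qquad\lnot\f A(x,\f0),\qquad\f A(x,y)\to\f E(x,\f f(x)),\\
\f P(y,\f0,y')\land\f A(x,y')\land\f E(\f f(x),z)\to\f A(z,y).
\end{gather*}
The set $G$ says that the second player can always reply. It consists of
\[
\f B(\f a),\qquad\f B(x)\land\f E(x,y)\to\f E(y,\f g(y)),\qquad
\f B(x)\land\f E(x,y)\to\f B(\f g(y)).
\]
Let $I_1(y)=\forall x\,(\lnot\f A(x,y)\lor\lnot\f B(x))$. If $\f P(y,\f0,y')$
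holds and $x$ is a counterexample to $I_1(y')$, then $\f g(\f f(x))$ is a
counterexample to $I_1(y)$. So Lemma~\ref{lem-counter} applies. The same
argument derives the clause for $I_1(\f n_{i+1})$ from that for $I_1(\f n_i)$
in a bounded number of resolution steps, starting from $\lnot\f A(x,\f0)$. For
$k=1$ this gives a refutation of size $O(m)$.

The shared symbols are $\f E$ and $\f a$. We use trees in the style of Chandra
and Harel \cite{ch}, with $\f a$ as the root and edges leading to children. Let
$L_0$ be a single node and $W_0$ a root with one child. Below the root of
$L_{j+1}$ hang countably infinitely many copies of $W_j$. The tree $W_{j+1}$
has, in addition, one copy of $L_j$ below its root. Call a node \emph{winning}
if it has a child that is not winning. The root of $W_j$ is winning and has
height $j+1$. The root of $L_j$ is not winning.

Let $q=2\ell-2$. In both $W_q$ and $L_q$, let $\f f$ and $\f g$ map each winning
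node to a child that is not winning. Then $L_q$ becomes a model of $G$ if $\f B$
holds of the nodes that are not winning. To make $W_q$ a model of $F$, identify
its nodes with $\mathbb N$ and take the standard model of $Z$. Let $\f A(x,y)$
mean that $x$ is winning and has height less than $2y$. Thus every separator is
true in $W_q$ and false in $L_q$.

We show that no $\Pi_q$ sentence has this property. For trees with tuples of
nodes, let $(U,\tup u)\Rightarrow_0(V,\tup w)$ mean that both satisfy the same
atoms, including equations. Let $(U,\tup u)\Rightarrow_{j+1}(V,\tup w)$ mean
that for every tuple $\tup u'$ in $U$ there is a tuple $\tup w'$ in $V$ with
$(V,\tup w\tup w')\Rightarrow_j(U,\tup u\tup u')$. Two facts follow by
induction on $j$.
\begin{itemize}
\item If $(U,\tup u)\Rightarrow_j(V,\tup w)$, then each $\Pi_j$ formula that is
  false in $(U,\tup u)$ is false in $(V,\tup w)$.
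\item Suppose that the immediate subtrees of $U$ and $V$ are matched
  bijectively, and that corresponding members of $\tup u$ and $\tup w$ are
  both roots or lie in matched subtrees. If each matched pair, with the tuple
  members it contains, is related by $\Rightarrow_j$, then
  $(U,\tup u)\Rightarrow_j(V,\tup w)$. For the induction step, split $\tup u'$
  among the subtrees and answer in each of them separately.
\end{itemize}
We claim that $L_j\Rightarrow_jW_j$. This is clear for $j=0$. A tuple $\tup u$
in $L_{j+1}$ meets finitely many copies of $W_j$. Match these with copies of
$W_j$ in $W_{j+1}$, and let $\tup w$ be the isomorphic image of $\tup u$. Match
the remaining subtrees in any way. Each pair is isomorphic, except that the
copy of $L_j$ in $W_{j+1}$ is matched with a copy of $W_j$ that $\tup u$ does
not meet. The induction hypothesis and the second fact give
$(W_{j+1},\tup w)\Rightarrow_j(L_{j+1},\tup u)$, which proves the claim.

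So no separator is equivalent to a $\Pi_q$ sentence. A sentence of quantifier
rank $r$ is equivalent to a $\Pi_{r+1}$ sentence. Hence every separator has
quantifier rank at least $q$.
\end{proof}

\subsection{The Length of Lifted Ground Interpolants}

\begin{proof}[Proof of Theorem~\ref{thm-lower} for the second pair]
Let $F$ consist of $Z$, $\f P(\f a,\f t_k,\f b)$ and
$\f P(x,\f0,z)\to\f E(x,z)$. Let $G$ consist of
\[
\f E(x,z)\to\f Q(x,z),\qquad\f Q(x,y)\land\f Q(y,z)\to\f Q(x,z),\qquad
\lnot\f Q(\f a,\f b).
\]
The formula $I_1(y)=\forall x\forall z\,(\f P(x,y,z)\to\f Q(x,z))$ is inductive
by \eqref{z1}, \eqref{z2} and transitivity, so Lemma~\ref{lem-counter} applies.
Again each induction step takes a bounded number of resolution steps, which
gives the refutation for $k=1$.

Let $H$ be an equality-free Craig-Lyndon separator. Its only symbols are $\f a$,
$\f b$ and $\f E$, and $\f E$ occurs only positively. We may take $H$ to be in
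prenex form, since this does not change the number of quantifiers. Let $U$ have
the domain $\mathbb N\cup\{\infty\}$, with $\f E$ the successor relation on
$\mathbb N$, $\f a=0$ and $\f b=2^\ell$. Extend the standard model of $Z$ by
letting $\f P$ be false whenever an argument is $\infty$. This makes $U$ a model
of $F$, so $H$ is true in $U$.

Give all universal variables the value $\infty$, and choose values for the
existential variables that make the matrix true. No atom that is true under
this assignment contains a universal variable. If there are fewer than
$2^\ell-1$ existential variables, then some $u$ with $0<u<2^\ell$ is not among
their values. Let $U'$ be $U$ without the two edges at $u$. With the same values
for the existential variables, all those atoms remain true in $U'$, whatever
the values of the universal variables. As the matrix is positive, $H$ is true
in $U'$. But $U'$ becomes a model of $G$ if $\f Q$ is the transitive closure of
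$\f E$, a contradiction. So $H$ has at least $2^\ell-1=\exp_k(m)-1$
quantifiers.
\end{proof}

\section{Related Work and Issues}
\label{sec-related}

\subsection{Related Work on Lifting and Partial Interpolants}

Lifting for particular calculi was studied by Huang \cite{huang}, Baaz and
Leitsch \cite{bl}, Bonacina and Johansson \cite{bj}, and Kov\'acs and Voronkov
\cite{kv}. Mallinger \cite{mallinger} treats resolution with paramodulation,
including a variant that introduces quantifiers during the traversal of the
proof. So the existence of an interpolation method for such proofs is not new.
The contribution of Theorem~\ref{thm-res} is the size bound, together with the
polarity conditions.

The closest construction is that of Henkel, Hoenicke and Schindler \cite{hhs}.
The variables $v_t$, the defining equations in $\Delta_X$, and the three rows
of Theorem~\ref{thm-lift} that concern function symbols without congruence all
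appear there, for ground clauses. Their method also covers tree interpolants
and background theories, which we do not consider. We add non-ground clauses
with Lemma~\ref{lem-inst}, ownership by predicate and sign, and congruent
sides. The implications in $\Delta_X$ are Ackermann's constraints for
eliminating function symbols \cite{ackermann}. The formulas in
Lemma~\ref{lem-steps}\ref{st-res} are variants of the usual propositional rules
\cite{huang,krajicek97,pudlak97,mcmillan}. Strengthenings of interpolation that
come from encodings of equality are discussed in \cite{w25}.

\subsection{Related Work on Size Bounds}

Kov\'acs and Voronkov \cite{kv} show that interpolants of inputs without
quantifier alternation can need arbitrarily many alternations. The proof of
Theorem~\ref{thm-lower}(i) gives a quantitative version, in terms of proof size
and cut complexity. That the cost of cut elimination is governed by quantifier
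alternations is well known \cite{zhang,gerhardy}. What saves an exponential for
interpolation is Lemma~\ref{lem-rankone}. Its second part describes an
exponentially large derivation uniformly, an idea that is also behind
Kraj\'\i\v cek's implicit proofs \cite{krajicek04}.

\subsection{One-Element Structures}

The proviso in Theorem~\ref{thm-upper}(i) is necessary, even if definitions are
allowed. Let the propositional clause set $F$ say that a graph on $m$ vertices
has an $l$-clique, and let $G$ say that it is $(l-1)$-colorable. In the usual
encoding only the edge variables are shared, and they are positive in $F$ and
negative in $G$. A single branch that lists all clauses is a closed tableau of
polynomial size. On one-element structures, a Craig-Lyndon separator with
definitions becomes a monotone circuit of proportional size that accepts all
graphs with an $l$-clique and rejects all $(l-1)$-colorable graphs. For a
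suitable choice of $l$ as a function of $m$, such circuits have superpolynomial
size \cite{ab}. Theorem~\ref{thm-res} needs no proviso because a refutation
spells out its propositional reasoning.

\section{Conclusion}
\label{sec-conclusion}

Interpolation does not require a Herbrand expansion. If lifting is performed
for each lemma separately, refutations by resolution and paramodulation yield
Craig-Lyndon interpolants of linear size. For tableaux with $\Pi_k$ cuts,
$k\geq2$, exactly $k-1$ exponentials are needed, whereas lifting a ground
interpolant can need $k$.

We do not know whether strict separators of linear size exist when exactly one
input contains a positive equation. Nor have we determined the best polynomial
in Theorem~\ref{thm-upper}(i). Procedure~\ref{proc-res} has not been
implemented.

\end{document}
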